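\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\nsgp}{\trianglelefteq}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CB}{CB}

\begin{document}

\title{Possible nilpotency degrees of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

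\begin{abstract}
If $G$ is a finite group, let $d_k(G)$ be the probability that $[x_0,\dots,x_k]=1$ for random $x_0,\dots,x_k\in G$.
We prove for every $k$ that the set of values of $d_k$ is well ordered by $>$ and that all its limit points are rational.
The case $k=1$ consists of two conjectures of Joseph, which were proved by Eberhard.
Along the way we show that finite nilpotent groups of bounded class and exponent, and their extensions by groups of bounded order, are well-quasi-ordered by taking sections.
We also answer Eberhard's three questions about the set of biases of $k$-linear maps of finite abelian groups: its limit points are rational, it is well ordered by $>$, and its Cantor--Bendixson rank is $\omega^{k-2}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose $G$ is a finite group and $k\geq 1$.
The \emph{class-$k$ nilpotency degree} of $G$ is
\[
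  d_k(G)=\P_{x_0,\dots,x_k\in G}\bigl([x_0,\dots,x_k]=1\bigr).
\]
Here $[x,y]=x^{-1}y^{-1}xy$, longer commutators are left-normed, and all random choices are uniform and independent.
We are interested in the set
\[
  D_k=\{d_k(G):G\text{ a finite group}\}\subseteq(0,1].
\]

The set $D_1$ of commuting probabilities is well understood.
In 1977 Joseph~\cite{joseph} conjectured that all limit points of $D_1$ are rational, that $D_1$ is well ordered by $>$, and that $D_1\cup\{0\}$ is closed.
After partial results of Hegarty~\cite{hegarty}, the first two conjectures were proved by Eberhard~\cite{eberhard-cp}, who showed that every commuting probability is nearly an Egyptian fraction of bounded complexity.
Browning~\cite{browning} proved the third conjecture and showed that the order type of $D_1$ is $\omega^\omega$.
For $k\geq2$ much less is known.
Martino, Tointon, Valiunas, and Ventura~\cite{MTVV} showed that $D_k$ has a gap below $1$, and Eberhard and Shumyatsky~\cite{ES} described the groups with $d_2(G)$ bounded away from zero.

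Our main theorem extends Joseph's first two conjectures to every $k$.

\begin{theorem}\label{thm:main}
For every $k\geq1$, the set $D_k$ is well ordered by $>$ and all its limit points are rational.
The order type of $(D_k,>)$ is at least $\omega^{\omega^k}$.
\end{theorem}

Thus $D_k$ has a gap below every positive real number, and its closure is a set of rationals.
If $G$ is profinite and $d_k(G)$ is defined using Haar measure, then $d_k(G)$ is the infimum of $d_k(G/N)$ over open normal subgroups $N$.
Hence we have the following consequence.

\begin{corollary}
If $G$ is a profinite group then $d_k(G)$ is rational for every $k$.
\end{corollary}

There is a parallel question for multilinear maps.
If $A_1,\dots,A_k$ are finite abelian groups and $\phi:A_1\times\dots\times A_k\to\R/\Z$ is multilinear, put
\[
  \bias(\phi)=\E_x\exp(2\pi i\phi(x)),
\]
and let $B_k$ be the set of all these biases.
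If $G$ is nilpotent of class $k+1$ then the commutator $[x_0,\dots,x_k]$ is multilinear, and pairing it with a character of $\gamma_{k+1}(G)$ shows that $d_k(G)\in B_{k+2}$.
Eberhard~\cite{eberhard-bias} proved a structure theorem for biased multilinear maps.
He deduced that the limit points of $B_k$ are algebraic and that the Cantor--Bendixson rank $\CB(B_k)$ is at most $\omega^{k-2}$.
(As in that paper, $\CB(X)$ is the ordinal $\alpha$ for which the derived set $X^{(\alpha)}$ is finite and nonempty.)
In \cite[Problem~4.3]{eberhard-bias} he asked whether the limit points are rational, what the rank is, and whether $B_k$ is well ordered by $>$.
For multilinear forms over one fixed finite field, well-ordering was proved by Blatter, Draisma, and Rupniewski~\cite{BDR}.
We answer all three questions, and we show that the analogue of Joseph's third conjecture is false.

\begin{theorem}\label{thm:bias}
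Let $k\geq2$.
\begin{enumerate}[(1)]
\item The set $B_k$ is well ordered by $>$ and all its limit points are rational.
\item $\CB(B_k)=\omega^{k-2}$, and the order type of $(B_k,>)$ is $\omega^{\omega^{k-2}}$.
\item If $k\geq3$ then $1/3$ is a limit point of $B_k$ which does not belong to $B_k$.
\end{enumerate}
\end{theorem}

In place of Egyptian fractions, the proof of Theorem~\ref{thm:main} uses an analogue of the graph minor theorem.
A \emph{section} of a group is a quotient of a subgroup.

\begin{theorem}\label{thm:section}
Let $G_1,G_2,\dots$ be finite groups.
Suppose there are $m,c,e$ such that each $G_i$ has a nilpotent normal subgroup of index at most $m$, class at most $c$, and exponent dividing $e$.
Then $G_i$ is isomorphic to a section of $G_j$ for some $i<j$.
\end{theorem}

We will see that $d_k$ can only increase on passing to a section (Section~\ref{sec:basic}), so Theorem~\ref{thm:section} is the right kind of statement for proving well-ordering.
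We deduce it in Section~\ref{sec:section} from the tensor restriction theorem of~\cite{BDR}, by encoding groups as polynomial maps over finite fields.
The same encoding, together with a theorem of Kaufman and Lovett~\cite{KL}, gives rationality.
What remains is to meet the hypotheses.
Section~\ref{sec:class} shows that a lower bound for $d_k(G)$ controls $m$ and $c$.
It does not control $e$, as the dihedral groups show, and Theorem~\ref{thm:section} is false without a bound on $e$.
In Section~\ref{sec:exponent} we therefore replace a sequence of groups by a different sequence, of bounded exponent, at the cost of an error which is small and has a known sign.
Section~\ref{sec:bias} contains the proof of Theorem~\ref{thm:bias} and the lower bound for the order type of $D_k$.

We write $[K,{}_jH]$ for $[K,H,\dots,H]$ with $j$ copies of $H$, and $H\pw{e}$ for the subgroup generated by the $e$th powers in $H$.

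\section{Basic properties of nilpotency degree}\label{sec:basic}

In this section $G$ is finite.
Call $\tau:G\to\C$ a \emph{trace} if it is a nonnegative linear combination of irreducible characters, or equivalently a positive definite class function.
The indicator function of the identity is an example.
For $H\leq G$ define
\[
  \tau^H(g)=\E_{y\in H}\,\tau([g,y])\qquad(g\in G).
\]

\begin{lemma}\label{lem:trace}
Let $\tau$ be a trace and let $a,g\in G$.
\begin{enumerate}[(1)]
\item If $H\leq G$ then $0\leq\tau^G(g)\leq\tau^H(g)$.
\item If $N\nsgp G$ then $\tau^N$ is a trace and $|\E_{y\in aN}\,\tau([g,y])|\leq\tau^N(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\tau$ is the character of a unitary representation $\rho$.
Let $G$ act on matrices by $X^y=\rho(y)^{-1}X\rho(y)$.
This action preserves the inner product $\langle X,Y\rangle=\tr(Y^*X)$, and
\[
  \tau([g,y])=\langle\rho(g)^y,\rho(g)\rangle=\langle\rho(y),\rho(y)^g\rangle.
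\]
Let $\Pi_H$ be the orthogonal projection onto the $H$-fixed matrices.
The first formula gives $\tau^H(g)=\|\Pi_H\rho(g)\|^2$, which implies (1).
Put $X=\Pi_N\rho(g)$.
Since $N$ is normal, $X^a$ is fixed by $N$, so
\[
  \E_{y\in aN}\,\tau([g,y])=\langle X^a,\rho(g)\rangle=\langle X^a,X\rangle,
\]
and this has modulus at most $\|X\|^2=\tau^N(g)$.
The second formula shows that $\tau^N$ is an average of positive definite functions.
It is a class function because $N$ is normal.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $\tau$ be a trace, let $j\geq0$, and write $c_j=[x_0,\dots,x_j]$.
\begin{enumerate}[(1)]
\item If $H_0,\dots,H_j\leq G$ then $\E_{x_i\in G}\,\tau(c_j)\leq\E_{x_i\in H_i}\,\tau(c_j)$.
\item If $N_0,\dots,N_j\nsgp G$ and $a_0,\dots,a_j\in G$ then $|\E_{x_i\in a_iN_i}\,\tau(c_j)|\leq\E_{x_i\in N_i}\,\tau(c_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=0$ both statements hold because the average of a unitary representation over a subgroup is the orthogonal projection onto its fixed vectors.
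For $j>0$ we use Lemma~\ref{lem:trace} and induction, applied to the traces $\tau^G$ and $\tau^{N_j}$ respectively:
\begin{gather*}
  \E_{x_i\in G}\,\tau^G(c_{j-1})\leq\E_{x_i\in H_i}\,\tau^G(c_{j-1})\leq\E_{x_i\in H_i}\,\tau^{H_j}(c_{j-1}),\\
  |\E_{x_i\in a_iN_i}\,\tau(c_j)|\leq\E_{x_i\in a_iN_i}\,\tau^{N_j}(c_{j-1})\leq\E_{x_i\in N_i}\,\tau^{N_j}(c_{j-1}).\qedhere
\end{gather*}
\end{proof}

The second part of the next corollary is a theorem of \cite{MTVV}, where it has a combinatorial proof.

\begin{corollary}\label{cor:monotone}
If $S$ is a section of $G$ then $d_k(G)\leq d_k(S)$.
If $N\nsgp G$ then $d_k(G)\leq d_k(N)d_k(G/N)$.
\end{corollary}
\begin{proof}
Take $\tau$ to be the indicator function of the identity.
Lemma~\ref{lem:monotone}(1) deals with subgroups, and quotients are clear.
For the second statement, condition on the cosets $x_iN$.
Only the tuples of cosets with trivial commutator in $G/N$ contribute, and for each of them the conditional probability is at most $d_k(N)$ by Lemma~\ref{lem:monotone}(2).
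\end{proof}

We also need a relative form of the gap below $1$.
Put $\theta=1-2^{-k-1}$.

\begin{lemma}\label{lem:gap}
If $K,H\nsgp G$ and $[K,{}_kH]\neq1$ then
\[
  \P_{a\in K,\ x_i\in H}([a,x_1,\dots,x_k]=1)\leq\theta.
\]
\end{lemma}
\begin{proof}
Define $Z_j\nsgp G$ by $Z_0=1$ and $Z_{j+1}/Z_j=C_{G/Z_j}(H)$.
Then $K\not\leq Z_k$, so $a\notin Z_k$ with probability at least $1/2$.
If $g\notin Z_{j+1}$ then $\{y\in H:[g,y]\in Z_j\}$ is a proper subgroup of $H$, so $[g,y]\notin Z_j$ with probability at least $1/2$.
Apply this $k$ times.
\end{proof}

\section{Reduction to bounded class}\label{sec:class}

For $k=1$ the following proposition is a consequence of a theorem of P.~M.~Neumann~\cite{pneumann}.
Sharper results were proved for $k=2$ in \cite{ES}, and for groups with boundedly many generators by Shalev~\cite{shalev}.
Any bound for the class is enough for our purposes, and we make no attempt to optimize it.

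\begin{proposition}\label{prop:class}
If $G$ is finite and $d_k(G)\geq\eps>0$ then $G$ has a nilpotent normal subgroup of index $O_{k,\eps}(1)$ and class at most $2k(k+1)$.
\end{proposition}

As in \cite{pneumann,shalev}, we consider subgroups generated by elements with few conjugates.

\begin{lemma}\label{lem:FC}
Suppose $G$ is finite, $d_k(G)\geq\eps>0$, and $K\nsgp G$ is generated by elements having at most $m$ conjugates in $G$.
Then $[K,{}_{2k+2}H]=1$ for some $H\nsgp G$ of index $O_{k,\eps,m}(1)$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the set of normal closures of the given generators, so that $[G:C_G(N)]\leq m!$ for each $N\in\mathcal N$.
Choose $T$ such that $\theta^T<\eps$.

Let $H_0=G$.
If $\gamma_{k+1}(H_{t-1})$ fails to centralize some $N\in\mathcal N$, put $H_t=H_{t-1}\cap C_G(N)$.
Then $d_k(H_{t-1}/H_t)\leq\theta$ by Lemma~\ref{lem:gap}, so by Corollary~\ref{cor:monotone} the process stops in fewer than $T$ steps.
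We obtain $L\nsgp G$ of index at most $m!^T$ such that $\gamma_{k+1}(L)$ centralizes $K$.
For $N\in\mathcal N$ let
\[
  N^*=[N,{}_{k+1}L]\leq N\cap\gamma_{k+1}(L)\leq Z(K).
\]
The product of these subgroups is $[K,{}_{k+1}L]$.

Now we run a second process.
Let $M_0=1$, and write $L_t=C_G(M_t)$.
If $[N^*,{}_{k+1}L_{t-1}]\neq1$ for some $N\in\mathcal N$, put $M_t=M_{t-1}N^*$.
Note that $M_t$ is an abelian normal subgroup and $[G:L_t]\leq m!^t$.
If the process stops at some $t<T$ then $H=L\cap L_t$ is as required.

Suppose instead that $M_T$ is defined, and let $W_t=M_t/M_{t-1}$.
Since $L_{t-1}$ centralizes $M_{t-1}$, the choice of $N$ implies $[W_t,{}_kL_{t-1}]\neq1$.
For $x\in G^k$, the map $a\mapsto[a,x_1,\dots,x_k]$ is an endomorphism of $M_T$ which preserves each $M_t$.
Let $\kappa_t(x)$ be the density of the kernel of the induced endomorphism of $W_t$.
The kernel on $M_T$ has density at most $\prod_t\kappa_t(x)$, so Lemma~\ref{lem:monotone}(1) gives
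\[
  \eps\leq\P_{a\in M_T,\ x_i\in G}([a,x_1,\dots,x_k]=1)\leq\E_x\prod_{t=1}^T\kappa_t(x).
\]
The function $\kappa_t$ depends only on the cosets $x_iL_t$.
Its conditional expectation given the cosets $x_iL_{t-1}$ is at most $\theta$, by Lemmas~\ref{lem:monotone}(2) and~\ref{lem:gap} applied in $G/M_{t-1}$.
Removing the factors in the order $t=T,\dots,1$, we get $\eps\leq\theta^T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
For $0\leq j\leq k$ let
\[
  f_j(g)=\P_y([g,y_1,\dots,y_j]=1),\qquad\delta_j=2^{j-k-1}\eps,\qquad X_j=\{g:f_j(g)\geq\delta_j\},
\]
and let $K_j=\langle X_j\rangle\nsgp G$.
Then $K_0=1$.
Since $\E_gf_k(g)\geq\eps$, the set $X_k$ has density at least $\eps/2$, so $[G:K_k]\leq2/\eps$.
If $j\geq1$ and $g\in X_j$ then
\[
  2\delta_{j-1}\leq f_j(g)=\E_yf_{j-1}([g,y])\leq\P_y([g,y]\in X_{j-1})+\delta_{j-1}.
\]
Hence the image of $g$ in $G/K_{j-1}$ has at most $1/\delta_{j-1}$ conjugates.
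Applying Lemma~\ref{lem:FC} in $G/K_{j-1}$, we find $H_j\nsgp G$ of bounded index with $[K_j,{}_{2k+2}H_j]\leq K_{j-1}$.
The subgroup $K_k\cap H_1\cap\dots\cap H_k$ has bounded index and class at most $k(2k+2)$.
\end{proof}

\section{The section theorem}\label{sec:section}

A quasi-order is a \emph{well-quasi-order} if every infinite sequence has terms $x_i\preceq x_j$ with $i<j$.
By Ramsey's theorem every infinite sequence then has an infinite ascending subsequence.
In particular, a finite product of well-quasi-orders is a well-quasi-order.

We use two theorems about polynomials over $\F_p$.
All vector spaces are finite-dimensional.
The first is the restriction theorem for polynomial representations.

\begin{theorem}[Blatter--Draisma--Rupniewski~\cite{BDR}]\label{thm:BDR}
Let $\mathcal P$ be a functor from $\F_p$-vector spaces to $\F_p$-vector spaces such that $\dim\mathcal P(\F_p^n)$ is bounded by a polynomial in $n$.
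If $T_i\in\mathcal P(E_i)$ for $i=1,2,\dots$, then $T_i=\mathcal P(\psi)T_j$ for some $i<j$ and some linear map $\psi:E_j\to E_i$.
\end{theorem}

Fix $p$, $d$, and integers $j_1,\dots,j_s\geq0$.
A \emph{system} consists of $\F_p$-vector spaces $V,W$ and polynomial maps $P_i:V^{j_i}\to W$ of degree at most $d$, for $1\leq i\leq s$.
Say that $(V,W,P)$ is a \emph{restriction} of $(V',W',P')$ if there are linear maps $\alpha:V\to V'$ and $\beta:W'\to W$ such that identically
\[
  P_i(v_1,\dots,v_{j_i})=\beta P'_i(\alpha v_1,\dots,\alpha v_{j_i})\qquad(1\leq i\leq s).
\]

\begin{lemma}\label{lem:systems}
Systems are well-quasi-ordered by restriction.
\end{lemma}
\begin{proof}
Let $\mathcal P(E)$ be the direct sum over $i$ of the spaces of polynomial functions of degree at most $d+1$ on $(E^*)^{j_i+1}$.
This is a functor as in Theorem~\ref{thm:BDR}.
To a system we associate the element $f\in\mathcal P(E)$, where $E^*=V\oplus W^*$, given by
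\[
  f_i\bigl((v_0,\lambda_0),\dots,(v_{j_i},\lambda_{j_i})\bigr)=\lambda_0(P_i(v_1,\dots,v_{j_i})).
\]
Suppose $f$ is the pullback of $f'$ along a linear map $V\oplus W^*\to V'\oplus W'^*$, and call the diagonal blocks of this map $\alpha$ and $\beta^*$.
Evaluating at $(0,\lambda),(v_1,0),\dots,(v_{j_i},0)$ shows that $P$ is a restriction of $P'$.
\end{proof}

\begin{theorem}[Kaufman--Lovett~\cite{KL}]\label{thm:KL}
If $f:\F_p^n\to\F_p$ is a polynomial of degree at most $d\geq1$ and $|\E_v\exp(2\pi if(v)/p)|\geq\delta>0$, then $f$ is a function of $O_{p,d,\delta}(1)$ polynomials of degree at most $d-1$.
\end{theorem}

Call a subset of $[0,1]$ \emph{thin} if its closure consists of rational numbers.
By compactness, a polynomial with rational coefficients evaluated on finitely many thin sets takes its values in a compact set of rationals.

\begin{lemma}\label{lem:rational}
Fix $p$ and $d$.
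The set of probabilities $\P_v(P(v)=a)$, where $P:V\to W$ is a polynomial map of $\F_p$-vector spaces of degree at most $d$ and $a\in W$, is thin.
\end{lemma}
\begin{proof}
If $z$ is any random variable in $W$ and $\lambda\in W^*$ is uniform and independent of $z$, then
\begin{equation}\label{eq:dual}
  \P(z=0)=\frac{p\,\P(\lambda(z)=0)-1}{p-1}.
\end{equation}
Hence, after increasing $d$ by one, we may assume $W=\F_p$.
We prove this case by induction on $d$, starting from the trivial case $d=0$.

Suppose $\P(f_n=a)\to\ell$, where the $f_n$ have degree at most $d$.
If $f_n$ is asymptotically equidistributed then $\ell=1/p$.
Otherwise, along a subsequence, some nonzero multiple of $f_n$ satisfies the hypothesis of Theorem~\ref{thm:KL} with a fixed $\delta$.
Along a further subsequence we have $f_n=\Phi\circ g_n$, where $\Phi:\F_p^s\to\F_p$ is fixed and $g_n$ has degree at most $d-1$, and we may assume that the distribution of $g_n$ converges.
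By induction, $\lim\P(\lambda(g_n)=b)$ is rational for each linear form $\lambda$ on $\F_p^s$ and each $b\in\F_p$.
By \eqref{eq:dual} the limiting distribution of $g_n$ is rational, and hence so is $\ell$.
\end{proof}

Fix a finite group $Q$.
A \emph{$Q$-group} is a group $G$ with a surjective homomorphism $\pi:G\to Q$, and homomorphisms of $Q$-groups are required to commute with $\pi$.
Write $G\preceq G'$ if there is a subgroup of $G'$ which maps onto $Q$ and has $G$ as a quotient $Q$-group.
For $c,e\geq1$, let $\CC(Q,c)$ be the class of finite $Q$-groups such that $\ker\pi$ is nilpotent of class at most $c$.
Let $\CC(Q,c,e)$ be the subclass in which $\ker\pi$ also has exponent dividing $e$.
Given a group word $w$ in $r$ variables and $q\in Q^r$, put
\[
  \mu_q(G)=\P_{x\in G^r}\bigl(w(x)=1\bigm|\pi(x)=q\bigr).
\]

\begin{proposition}\label{prop:section}
\leavevmode
\begin{enumerate}[(1)]
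\item The class $\CC(Q,c,e)$ is well-quasi-ordered by $\preceq$.
\item For each $w$ and $q$, the set $\{\mu_q(G):G\in\CC(Q,c,e)\}$ is thin.
\end{enumerate}
\end{proposition}

There are only finitely many groups $Q$ of order at most $m$, so the first part implies Theorem~\ref{thm:section}.

\begin{proof}
Let $G\in\CC(Q,c,e)$, and write $H=\ker\pi$ as the direct product of its Sylow subgroups $H_p$, for $p\mid e$.
Let $G_p$ be the quotient of $G$ by $\prod_{p'\neq p}H_{p'}$, and identify $H_p$ with its image in $G_p$.
Let $I_p$ be the kernel of $\F_p[G_p]\to\F_p[Q]$, and put
\[
  \nu=ce,\qquad R_p=\F_p[G_p]/I_p^\nu.
\]
We claim that $G_p\to R_p$ is injective.
If $\Delta$ is the augmentation ideal of $\F_p[H_p]$, then $I_p^\nu=\Delta^\nu\F_p[G_p]$.
Thus $g-1\in I_p^\nu$ implies $g\in H_p\cap(1+\Delta^\nu)$.
By the Jennings--Lazard formula \cite[Chapters~11 and~12]{DDMS},
\[
  H_p\cap(1+\Delta^\nu)=\prod_{ip^j\geq\nu}\gamma_i(H_p)\pw{p^j}.
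\]
In each factor either $i>c$ or $p^j\geq e$, so the product is trivial.

Using a composition series, choose $h_1,\dots,h_N\in H_p$ such that
\[
  \sigma_p(v)=h_1^{v_1}\cdots h_N^{v_N}\qquad(0\leq v_i<p)
\]
defines a bijection from $V_p=\F_p^N$ to $H_p$.
In $R_p$ we have
\[
  h_i^{v_i}=\sum_{j<p}\binom{v_i}{j}(h_i-1)^j.
\]
For $j<p$ the coefficient $\binom{v_i}{j}$ is a polynomial of degree $j$ in $v_i\in\F_p$, and any product containing $\nu$ factors from $I_p$ vanishes.
Hence $\sigma_p:V_p\to R_p$ is a polynomial map of degree less than $\nu$.

(1)
Let $U$ be the largest quotient of the free group on the set $Q$ in which the kernel of the natural map to $Q$ has class at most $c$ and exponent dividing $e$.
This kernel is finitely generated, so $U$ is finite.
For each $G$ fix a homomorphism of $Q$-groups $U\to G$.
To $G$ and $p$ we associate the system $(V_p,R_p,P)$ consisting of the maps
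\[
  P_u(v_1,\dots,v_j)=u_0(\sigma_p(v_1)-1)u_1\cdots(\sigma_p(v_j)-1)u_j\qquad(0\leq j<\nu,\ u\in U^{j+1}).
\]
These maps have degree at most $\nu^2$, and their index set does not depend on $G$.
By Lemma~\ref{lem:systems} it suffices to prove that $G\preceq G'$ whenever, for every $p\mid e$, the system of $G$ is a restriction of that of $G'$.
Let $\alpha_p,\beta_p$ be the linear maps witnessing this.

Let $F$ be the free product of $U$ and cyclic groups $\langle z_{p,v}\rangle$ of order $e$, for $p\mid e$ and $v\in V_p$.
Make $F$ a $Q$-group by sending each $z_{p,v}$ to $1$.
Extend the maps on $U$ to homomorphisms of $Q$-groups $\psi:F\to G$ and $\psi':F\to G'$ by
\[
  \psi(z_{p,v})=\sigma_p(v),\qquad\psi'(z_{p,v})=\sigma'_p(\alpha_pv).
\]
Note that $\psi$ is surjective.
Write $f\in F$ as a positive word in $U$ and the $z_{p,v}$, and fix $p$.
The letters belonging to other primes become trivial in $G_p$ and $G'_p$.
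Expand each remaining letter $z_{p,v}$ as $1+(z_{p,v}-1)$.
The image of $\psi(f)$ in $R_p$ is then a sum of terms $P_u(v_1,\dots,v_j)$, and the image of $\psi'(f)$ in $R'_p$ is the sum of the corresponding terms $P'_u(\alpha_pv_1,\dots,\alpha_pv_j)$.
Hence
\[
  \psi(f)=\beta_p\psi'(f)\quad\text{in }R_p.
\]
In particular $\beta_p1=1$.
If $\psi'(f)=1$, it follows that $\psi(f)$ is an element of $H$ which is trivial in every $G_p$, so $\psi(f)=1$.
Therefore $G$ is a quotient of the $Q$-group $\psi'(F)\leq G'$.

(2)
If $w(q)\neq1$ then $\mu_q(G)=0$, so assume $w(q)=1$.
Since $G$ has exponent dividing $e|Q|$, we may also assume that $w$ is a positive word.
Choose lifts $t_i\in G$ of $q_i$.
A uniformly random lift of $q_i$ is $t_i\prod_p\sigma_p(v_{p,i})$ with $v_{p,i}\in V_p$ random, and its image in $G_p$ is $t_i\sigma_p(v_{p,i})$.
Therefore
\[
  \mu_q(G)=\prod_{p\mid e}\P\bigl(w(t_1\sigma_p(v_{p,1}),\dots,t_r\sigma_p(v_{p,r}))=1\text{ in }R_p\bigr).
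\]
Each factor is the density of a fibre of a polynomial map of degree at most $\nu$ times the length of $w$.
Now apply Lemma~\ref{lem:rational}.
\end{proof}

\section{Reduction to bounded exponent}\label{sec:exponent}

Throughout this section $Q$, $c$, and the word $w$ in $r$ variables are fixed.

If $f:K\to N$ is a map between groups, let $\partial_yf(h)=f(h)^{-1}f(hy)$.
We say that $f$ is \emph{polynomial of degree at most $d$} if all its $(d+1)$-fold derivatives are trivial.
We need the following case of the Lazard--Leibman theorem \cite[Section~3]{leibman}: if $N$ is nilpotent of class at most $c$, then any pointwise product of constants, homomorphisms $K\to N$, and pointwise inverses of homomorphisms is polynomial of degree at most $c$.

The first lemma says that a tuple of cosets on which $w$ takes even one value of large order contributes little.

\begin{lemma}\label{lem:large-order}
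Let $G_n\in\CC(Q,c)$ and let $q\in Q^r$ satisfy $w(q)=1$.
Suppose there are $x_n\in G_n^r$ with $\pi(x_n)=q$ such that the order of $w(x_n)$ tends to infinity.
Then $\mu_q(G_n)\to0$.
\end{lemma}
\begin{proof}
If not, pass to a subsequence on which $\mu_q(G_n)$ is bounded away from zero.
Let $G$ be a nonprincipal ultraproduct of the $G_n$, let $H$ be the kernel of $G\to Q$, and let $x\in G^r$ be given by the sequence $(x_n)$.
Then $H$ is nilpotent of class at most $c$, so its torsion elements form a subgroup $T$ and $H/T$ is torsion-free.
Put $K=H^r$ and define $f:K\to H/T$ by
\[
  f(h)=w(x_1h_1,\dots,x_rh_r)T.
\]
This is a product of the constant $w(x)T\neq1$ and maps of the form $h\mapsto(h_i^g)^{\pm1}T$ with $g\in G$, so it is polynomial.
Call a subset of $K$ \emph{large} if it is an ultraproduct of sets whose densities are bounded away from zero.
Then $f$ is trivial on a large set.
We obtain a contradiction by showing, by induction on degree, that a polynomial map $f$ from $K$ to a torsion-free group which is trivial on a large set $S$ is trivial everywhere.

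This is clear in degree $0$.
In general, if the sets defining $S$ have density at least $\delta$, then by averaging there is a large set of $y$ for which the sets defining $S\cap Sy^{-1}$ have density at least $\delta^2/2$.
For these $y$ we have $\partial_yf\equiv1$ by induction.
Thus the subgroup $\{y:\partial_yf\equiv1\}$ contains a large set, and so has finite index.
Consequently, for all $h,y\in K$, the polynomial sequence $s(t)=f(hy^t)$ is periodic.
A periodic polynomial sequence in a torsion-free group is constant: by induction on degree $\partial_1s$ is a constant $g$, so $s(t)=s(0)g^t$, and periodicity forces $g=1$.
Hence $f$ is constant, and therefore trivial.
\end{proof}

Let $\Lambda$ be a set of tuples $q\in Q^r$ with $w(q)=1$.
For any $Q$-group $G$, let $W(G)\leq\ker\pi$ be the normal closure of $\{w(x):\pi(x)\in\Lambda\}$.
Any homomorphism of $Q$-groups $G\to G'$ maps $W(G)$ into $W(G')$, and a surjective one maps it onto $W(G')$.

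Suppose $W(G)$ has bounded exponent.
We cannot simply factor out large powers, because $W(G)$ may itself consist of large powers.
Instead we first pass to a cover of $G$.
The use of retractions below is a familiar device from the theory of varieties~\cite[Chapter~3]{hneumann}.

\begin{lemma}\label{lem:model}
For every $e$ there is $e'$ with the following property.
If $G\in\CC(Q,c)$ and $W(G)\pw{e}=1$, then there is $\widehat G\in\CC(Q,c,e')$ such that $\mu_q(\widehat G)=\mu_q(G)$ for all $q\in\Lambda$.
\end{lemma}
\begin{proof}
For a finite set $S$, make the free group on $Q\sqcup S$ a $Q$-group by sending each element of $Q$ to itself and each element of $S$ to $1$.
Let $F_S$ be its quotient by $\gamma_{c+1}(\ker\pi)W\pw{e}$.
Let $N_S$ be the kernel of $F_S\to Q$, and let $W_S=W(F_S)$.
Any assignment of the generators which respects $\pi$ extends to a homomorphism from $F_S$ to $G$, or to another $F_{S'}$.
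The group $N_S$ is finitely generated and nilpotent.
Hence it is residually finite, and its torsion subgroup, which contains $W_S$, is finite.
We may therefore choose $e'$ so that
\begin{equation}\label{eq:separate}
  N_S\pw{e'}\cap W_S=1
\end{equation}
when $|S|=c$.

We claim that \eqref{eq:separate} then holds for all $S$.
Let $g\in N_S\pw{e'}\cap W_S$.
For $t\in\Z^S$, let $f(t)$ be the image of $g$ under the endomorphism which fixes the generators in $Q$ and sends each $s\in S$ to $s^{t_s}$.
Writing $g$ as a word and moving the letters from $Q$ to the left, we see that $f:\Z^S\to N_S$ is a product of a constant and homomorphisms $t\mapsto(u^{-1}su)^{\pm t_s}$.
Thus $f$ has degree at most $c$.
Now let $t\in\{0,1\}^S$.
If $t$ has at most $c$ ones, then the endomorphism factors through $F_{S'}$ with $|S'|=c$, so $f(t)=1$.
If $t$ has more than $c$ ones, differentiate in $c+1$ of the corresponding coordinate directions.
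This gives a relation in which $f(t)$ occurs exactly once, and all other terms are values of $f$ at points of $\{0,1\}^S$ with fewer ones.
By induction $f(t)=1$ for all $t\in\{0,1\}^S$, so $g=f(1,\dots,1)=1$.

Choose $S$ large enough that there is a surjection of $Q$-groups $F_S\to G$, and let $R$ be its kernel.
Put
\[
  \widehat R=N_S\pw{e'}(R\cap W_S),\qquad\widehat G=F_S/\widehat R\in\CC(Q,c,e').
\]
By \eqref{eq:separate} and the modular law, $\widehat R\cap W_S=R\cap W_S$.
Hence, for $x\in F_S^r$ with $\pi(x)\in\Lambda$, the element $w(x)$ is trivial in $G$ if and only if it is trivial in $\widehat G$.
The lemma follows by choosing $x$ at random in the finite group $F_S/(R\cap\widehat R)$.
\end{proof}

Write
\[
  \mu(G)=\P_{x\in G^r}(w(x)=1),\qquad\mu_\Lambda(G)=|Q|^{-r}\sum_{q\in\Lambda}\mu_q(G)\leq\mu(G).
\]

\begin{proposition}\label{prop:model}
Let $G_1,G_2,\ldots\in\CC(Q,c)$.
After passing to a subsequence, there are a set $\Lambda$, an integer $e'$, and groups $\widehat G_n\in\CC(Q,c,e')$ and $\Gamma_n\in\CC(Q,c)$ such that
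\begin{enumerate}[(1)]
\item $\mu_\Lambda(\widehat G_n)=\mu_\Lambda(G_n)$ for all $n$,
\item $\mu(G_n)-\mu_\Lambda(G_n)\to0$,
\item $\mu_q(\Gamma_n)$ tends to $1$ for $q\in\Lambda$ and to $0$ for $q\notin\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each $q$ with $w(q)=1$, let $o_n(q)$ be the largest order of $w(x)$, where $x\in G_n^r$ and $\pi(x)=q$.
Pass to a subsequence on which each $o_n(q)$ is either bounded or tends to infinity, and let $\Lambda$ be the set of $q$ for which it is bounded.
Lemma~\ref{lem:large-order} gives (2).

The group $W(G_n)$ is nilpotent of class at most $c$ and is generated by elements of bounded order, so its exponent divides some $e$ independent of $n$.
Lemma~\ref{lem:model} gives (1).

Let $\Gamma_n=G_n/W(G_n)$.
Then $\mu_q(\Gamma_n)=1$ for $q\in\Lambda$, and $\mu_q(\Gamma_n)=0$ if $w(q)\neq1$.
For every other $q$, the word $w$ takes a value of order at least $o_n(q)/e$ at some tuple of $\Gamma_n$ above $q$.
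Hence Lemma~\ref{lem:large-order} gives (3).
\end{proof}

Combining parts (1) and (2) with Proposition~\ref{prop:section}(2), we get rationality for an arbitrary word.

\begin{corollary}\label{cor:words}
For every word $w$, the set $\{\mu(G):G\in\CC(Q,c)\}$ is thin.
\end{corollary}

Well-ordering is more special.
For example, in the extraspecial group of order $2^{2n+1}$ and minus type, the probability that $x^2=1$ is $1/2-2^{-n-1}$, which increases with $n$.

\begin{proof}[Proof of the first sentence of Theorem~\ref{thm:main}]
Suppose $d_k(G_n)\to\ell>0$.
It suffices to show that $\ell$ is rational and that $d_k(G_n)\geq\ell$ for infinitely many $n$, since the latter rules out a strictly increasing sequence in $D_k$.

By Proposition~\ref{prop:class} we may pass to a subsequence and assume that $G_n\in\CC(Q,c)$ for fixed $Q$ and $c$.
Take $w=[x_0,\dots,x_k]$, so that $\mu=d_k$.
By Corollary~\ref{cor:words}, $\ell$ is rational.

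Now apply Proposition~\ref{prop:model}.
For any finite $Q$-group $G$, the fibre product $G\times_Q\Gamma_n$ satisfies $\mu_q(G\times_Q\Gamma_n)=\mu_q(G)\mu_q(\Gamma_n)$.
By part (3), therefore,
\[
  \mu_\Lambda(G)=\lim_{n\to\infty}d_k(G\times_Q\Gamma_n).
\]
If $G\preceq G'$ then $G\times_Q\Gamma_n$ is a section of $G'\times_Q\Gamma_n$.
Hence, by Corollary~\ref{cor:monotone},
\[
  G\preceq G'\quad\Longrightarrow\quad\mu_\Lambda(G)\geq\mu_\Lambda(G').
\]
By Proposition~\ref{prop:section}(1) we may pass to a further subsequence such that $\widehat G_1\preceq\widehat G_2\preceq\cdots$.
Then $\mu_\Lambda(\widehat G_n)$ is nonincreasing, and by parts (1) and (2) of Proposition~\ref{prop:model} its limit is $\ell$.
Thus
\[
  d_k(G_n)\geq\mu_\Lambda(G_n)=\mu_\Lambda(\widehat G_n)\geq\ell
\]
for every $n$ in the subsequence.
\end{proof}

\section{Possible biases}\label{sec:bias}

We use the following facts from \cite[Sections~2 and~3]{eberhard-bias}.
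The bias of $\phi$ is the probability that $\phi(x_1,\dots,x_{k-1},\cdot)$ vanishes identically, and it is the product of the biases of the $p$-primary parts of $\phi$.
Precomposing each variable with a homomorphism cannot decrease the bias \cite[Lemma~2.4]{eberhard-bias}.
If $k\geq2$ and $\phi$ takes a value of order $p^n$, then $\bias(\phi)\leq(n+1)^{k-2}p^{-n}$ \cite[Lemma~2.8]{eberhard-bias}.

\begin{proof}[Proof of Theorem~\ref{thm:bias}(1)]
By the last fact, if $\bias(\phi)\geq\eps>0$ then $e\phi=0$ for some positive integer $e$ depending only on $k$ and $\eps$.
A product of finitely many subsets of $(0,1]$, each thin and well ordered by $>$, again has both properties.
It is therefore enough to prove that the biases of the maps with $e\phi=0$ have these properties when $e=p^a>1$ is a fixed prime power.
Such a map factors through the groups $A_i/eA_i$, and pulling back along surjections does not change the bias.
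So we may assume that each $A_i$ is $(\Z/e\Z)^N$ and regard $\phi$ as taking values in $\Z/e\Z$.

Let $V=\F_p^{aN}$, and let $\sigma:V\to(\Z/e\Z)^N$ be the bijection given by base-$p$ digits.
Let $W=\F_p[X]/(X^e)$, in which $1+X$ has multiplicative order $e$.
Define $P_\phi:V^k\to W$ by
\[
  P_\phi(v_1,\dots,v_k)=(1+X)^{\phi(\sigma(v_1),\dots,\sigma(v_k))}.
\]
By multilinearity $P_\phi$ is a product of factors $1+Xg$, where each $g$ is a $W$-valued function of only $k$ coordinates.
Each $g$ is a polynomial of degree at most $k(p-1)$, and $X^e=0$, so $P_\phi$ has degree at most $kpe$.

The distribution of the value of $\phi$ is invariant under multiplication by units.
The mean of the primitive $p^j$th roots of unity is $-1/(p-1)$ for $j=1$ and $0$ for $j>1$, so
\[
  \bias(\phi)=\frac{p\,\P(\phi=0)-\P(p\phi=0)}{p-1}.
\]
Applying Lemma~\ref{lem:rational} to $P_\phi$ and $P_{p\phi}$ shows that the set of biases is thin.

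Next consider the system consisting of $P_\phi$ together with the constants $1,X,\dots,X^{e-1}$.
Suppose it is a restriction of the system of $\phi'$.
The constants force $\beta$ to be the identity, so
\[
  \phi(\sigma(v_1),\dots,\sigma(v_k))=\phi'(\sigma'(\alpha v_1),\dots,\sigma'(\alpha v_k)).
\]
Let $L$ be the homomorphism which agrees with $\sigma'\alpha\sigma^{-1}$ on the standard basis of $(\Z/e\Z)^N$.
Then $\phi(x_1,\dots,x_k)=\phi'(Lx_1,\dots,Lx_k)$ on tuples of basis vectors, and hence everywhere.
Thus $\bias(\phi)\geq\bias(\phi')$.
By Lemma~\ref{lem:systems}, there is no strictly increasing sequence of biases.
\end{proof}

One construction gives the lower bounds for both $B_k$ and $D_k$.
We regard $\F_2$-valued forms as $\R/\Z$-valued in the usual way.
Let $C$ be a $j$-linear form on $(\F_2^m)^j$ and let $\phi$ be a $j$-linear form on a product $V_1\times\dots\times V_j$ of $\F_2$-vector spaces.
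Their Kronecker product is the $j$-linear form on $V_1^m\times\dots\times V_j^m$ given by
\[
  (C\otimes\phi)(x_1,\dots,x_j)=\sum_{i_1,\dots,i_j}C_{i_1\cdots i_j}\,\phi(x_{1,i_1},\dots,x_{j,i_j}).
\]

\begin{lemma}\label{lem:lower}
Let $j\geq2$ and $C\neq0$, and let $Y_C$ be the closure of the set of numbers $\bias(C\otimes\phi)$ as $\phi$ varies.
Then $0\in Y_C^{(\omega^{j-2})}$.
\end{lemma}
\begin{proof}
We fix $m$ and treat all $C$ at once.
Let $\mathcal T_j$ be the finite set of nonzero $j$-linear forms on $(\F_2^m)^j$.
Let $\Omega_j\subseteq[0,1]^{\mathcal T_j}$ be the closure of the set of vectors
\[
  b(\phi)=(\bias(C\otimes\phi))_{C\in\mathcal T_j}.
\]
Taking direct sums shows that $\Omega_j$ is closed under coordinatewise multiplication.
Write $v'>v$ if strict inequality holds in every coordinate.
Recursively, say that $v\in\Omega_j$ has \emph{height at least $\alpha$} if, for every $\beta<\alpha$, it is a limit of points $v'>v$ of height at least $\beta$.
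By transfinite induction, this implies $v(C)\in Y_C^{(\alpha)}$ for each $C$.
Also by transfinite induction, a continuous map $\Omega_j\to\Omega_{j'}$ preserving $>$ does not decrease height.

If $u,v>0$ have heights at least $\alpha,\beta$ respectively, then $uv$ has height at least $\alpha+\beta$.
Indeed, for $\beta=0$ this holds because multiplication by $v$ preserves $>$.
The general case follows by induction on $\beta$, since $uv'\to uv$ and $uv'>uv$ whenever $v'\to v$ and $v'>v$.

We show by induction on $j$ that $0\in\Omega_j$ has height at least $\omega^{j-2}$.
For $j=2$, take $\phi(x,y)=xy$.
All coordinates of $b(\phi)$ lie in $(0,1)$, so its powers tend to $0$ from above.

For the inductive step, given a $j$-linear form $\phi$, let $\phi'(x,y)=\phi(x)y$ with $y\in\F_2$.
For $C\in\mathcal T_{j+1}$ and $z\in\F_2^m$, write $C_z=C(\cdot,\dots,\cdot,z)$.
Then $\bias(C\otimes\phi')=\E_z\bias(C_z\otimes\phi)$.
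Hence the formula
\[
  (Av)(C)=\E_z\,v(C_z),\qquad\text{with the convention }v(0)=1,
\]
defines a continuous map $A:\Omega_j\to\Omega_{j+1}$.
It preserves $>$, because for each $C$ some $C_z$ is nonzero.
So $u=A0$ has height at least $\omega^{j-2}$, and its coordinates $u(C)=\P_z(C_z=0)$ lie in $(0,1)$.
Therefore $u^n$ has height at least $\omega^{j-2}\cdot n$ and tends to $0$ from above.
It follows that $0$ has height at least $\omega^{j-1}$.
\end{proof}

Suppose $Y\subseteq(0,1]$ is well ordered by $>$ and has $0$ as a limit point.
Then its closure is order-isomorphic and homeomorphic to an ordinal $\gamma+1$, with $0$ corresponding to $\gamma$.
For $\alpha\geq1$, the derived set $Y^{(\alpha)}$ corresponds to the nonzero multiples of $\omega^\alpha$, and $Y$ contains every isolated point of its closure.
Hence the order type of $Y$ is at least $\omega^\alpha$ if $0\in Y^{(\alpha)}$, and it is exactly $\omega^\alpha$ if $Y^{(\alpha)}=\{0\}$.

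\begin{proof}[Proof of Theorem~\ref{thm:bias}(2) and (3)]
Let $\alpha=\omega^{k-2}$.
Lemma~\ref{lem:lower} shows that $0\in B_k^{(\alpha)}$, and \cite[Theorem~4.2]{eberhard-bias} shows that $B_k^{(\alpha)}$ is finite.
Since $B_k$ is closed under multiplication, $B_k^{(\alpha)}$ is closed under multiplication by elements of the infinite set $B_k$.
Hence $B_k^{(\alpha)}=\{0\}$, which proves (2).

Let $k\geq3$.
If $\psi$ is a $(k-1)$-linear form over $\F_3$, then the $k$-linear form $\psi(x)y$ has bias $\frac13+\frac23\bias(\psi)$.
Taking direct sums of many copies of a nonzero $\psi$, we see that $1/3$ is a limit point of $B_k$.

Suppose $\phi$ is defined on groups of odd order.
Then $\{\pm1\}^{k-1}$ acts freely on the set of $(x_1,\dots,x_{k-1})$ for which $\phi(x_1,\dots,x_{k-1},\cdot)$ is nonzero.
Hence $\bias(\phi)=1-4s/t$ for some integers $s,t$ with $t$ odd.
In general, therefore, $\bias(\phi)=b(1-4s/t)$, where $b\in(0,1]$ is the bias of the $2$-primary part and has denominator a power of $2$.
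If this equals $1/3$, then comparing $2$-adic valuations gives $b=1$.
But then $t=6s$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Any $(k+2)$-linear form $\phi$ over $\F_2$ can be written $\phi(a_0,\dots,a_k,\lambda)=\lambda(F(a_0,\dots,a_k))$, where $F:A_0\times\dots\times A_k\to B$ is multilinear and $\lambda\in B^*$.
Define
\[
  R=\bigoplus_{0\leq i\leq j\leq k}R_{ij},\qquad R_{0k}=B,\qquad R_{ij}=A_i\otimes\dots\otimes A_j\quad\text{otherwise}.
\]
Let the product $R_{ij}\times R_{j+1,l}\to R_{il}$ be the tensor product, followed by $F$ if $(i,l)=(0,k)$, and let all other products be zero.
Then $R$ is an associative algebra with $R^{k+2}=0$, and $G=1+R$ is a finite group of class at most $k+1$.

For $a\in R^i$ and $b\in R$ we have $[1+a,1+b]\equiv1+ab-ba$ modulo $R^{i+2}$.
Hence
\[
  [1+x_0,\dots,1+x_k]=1+\sum_sc_s\,F(x_{s(0),0},\dots,x_{s(k),k}).
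\]
Here $s$ runs over the permutations of $\{0,\dots,k\}$, the scalar $c_s\in\F_2$ is the coefficient of $x_{s(0)}\cdots x_{s(k)}$ in the left-normed Lie bracket, and $x_{i,j}$ is the component of $x_i$ in $R_{jj}=A_j$.
It follows that $d_k(G)=\bias(C\otimes\phi)$, where $C$ is the $(k+2)$-linear form on $(\F_2^{k+1})^{k+2}$ with coefficients $C_{s(0)\cdots s(k)\,0}=c_s$ and all other coefficients zero.
This form does not depend on $\phi$, and it is nonzero because $c_{\mathrm{id}}=1$.
By Lemma~\ref{lem:lower}, $0\in D_k^{(\omega^k)}$, so the order type of $D_k$ is at least $\omega^{\omega^k}$.
\end{proof}

The groups just constructed have class at most $k+1$, and the nilpotency degrees $d_k$ of all such groups lie in $B_{k+2}$.
So this part of $D_k$ has order type exactly $\omega^{\omega^k}$.
For $k=1$, Browning's theorem says that the remaining groups do not increase the order type.
For $k\geq2$ our argument gives no explicit upper bound, and it does not decide Joseph's third conjecture.

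\begin{problem}
Let $k\geq2$.
\begin{enumerate}[(1)]
\item Is the order type of $(D_k,>)$ exactly $\omega^{\omega^k}$?
\item Is $D_k\cup\{0\}$ closed?
\end{enumerate}
\end{problem}

\end{document}
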